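\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\mult}{mult}

\title{On Tian's conjecture for quintic and sextic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S\subset\bP^3$ be a smooth surface of degree $d$ and let $H$ be a plane section.

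If $S$ is general and $d\in\{5,6\}$, we prove that $\alpha(S,H)=3/4$. Thus the $\alpha$-invariant of $S$ is computed by a plane section, as a conjecture of Tian predicts.

For each $d\ge5$ we also construct a smooth surface with $\alpha(S,H)\le 3/d$ whose plane sections all have log canonical threshold at least $3/4$. This settles the case of quintics, left open by Ahmadinezhad, Cheltsov and Schicho. It follows that the conjecture holds for all smooth surfaces of degree $d$ if and only if $d\le4$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety and let $H$ be a very ample divisor on $X$. For $m\ge1$, set
$$
\alpha_m(X,H):=\min\{m\cdot\lct(X,C)\mid C\in|mH|\}.
$$
The \textit{$\alpha$-invariant} of $(X,H)$ is $\alpha(X,H):=\inf_m\alpha_m(X,H)$. It goes back to Tian's work on K\"ahler--Einstein metrics \cite{Tian87}, and it agrees with his analytic definition by \cite[Theorem A.3]{CS08}. Tian conjectured that
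\begin{equation}\label{eq:Tian}
\alpha(X,H)=\alpha_1(X,H)
\end{equation}
whenever $H$ gives a projectively normal embedding (see \cite[Conjecture 5.4]{Tian12} and \cite[Conjecture 1.1]{ACS}).

Let $S\subset\bP^3$ be a smooth surface of degree $d$ with plane section $H$. Equality \eqref{eq:Tian} is elementary for $d\le2$. It is proved in \cite[Theorem 1.7]{Cheltsov08} for $d=3$ and in \cite[Theorem 1.2]{ACS} for $d=4$. Ahmadinezhad, Cheltsov and Schicho also showed that it fails for a general surface of degree $d\ge8$, and for some sextics and septics \cite[Theorem 1.3 and Section 6]{ACS}. For $d\ge3$, they proved in \cite[Lemmas 3.1 and 3.2]{ACS} that
\begin{equation}\label{eq:alpha1}
\alpha_1(S,H)\le\frac34,\quad\text{with equality if $S$ is general.}
\end{equation}
Their paper leaves the following problems open.

\begin{question}\label{Q:ACS}
\leavevmode
\begin{enumerate}[(i)]
\item What is $\alpha(S,H)$ for a general surface of degree $d\ge5$?
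\item Does \eqref{eq:Tian} fail for some smooth quintic?
\end{enumerate}
\end{question}

As far as we know, the value in (i) has not been found in any degree. For (ii), a candidate is proposed in \cite{ACS}, but the computation needed to check it was out of reach. Our first result answers (i) in the two lowest degrees.

\begin{theorem}\label{thm:general}
Let $S\subset\bP^3$ be a general surface of degree $5$ or $6$. Then
$$
\alpha(S,H)=\alpha_1(S,H)=\frac34 .
$$
\end{theorem}

Our second result answers (ii). The construction works in every degree $d\ge5$ and needs no computer.

\begin{theorem}\label{thm:example}
Let $d\ge5$, let $G$ be a general form of degree $d-2$ and let
$$
S=\big((x_0x_3-x_1^2-x_2^2)\,G+x_2^d+x_3^d=0\big)\subset\bP^3 .
$$
Then $S$ is smooth and
$$
\alpha(S,H)\le\alpha_2(S,H)\le\frac3d<\frac34=\alpha_1(S,H).
$$
\end{theorem}

Together with the results recalled above, these give the following.

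\begin{corollary}\label{cor:main}
Let $d$ be a positive integer.
\begin{enumerate}[(i)]
\item Equality \eqref{eq:Tian} holds for every smooth surface of degree $d$ in $\bP^3$ if and only if $d\le4$.
\item For $d\ne7$, it holds for a general surface of degree $d$ if and only if $d\le6$.
\end{enumerate}
\end{corollary}

\begin{remark}
We do not decide whether \eqref{eq:Tian} holds for a general septic (see Remark \ref{rmk:septic}), and Question \ref{Q:ACS}(i) remains open for $d\ge7$.
\end{remark}

To prove Theorem \ref{thm:general} one has to control curves of all degrees at all points of $S$, including the special ones. We differentiate the equation of a very singular curve as the surface moves. This technique comes from the study of the genus of curves on very general hypersurfaces \cite{Ein88,Xu94,Voisin96,CR19}, and a related argument bounds Seshadri constants in \cite{EL93}.

Section \ref{sec:def} gives a version of it for weighted multiplicities, using a projection which is \'etale at the singular point. In Section \ref{sec:degree} we adapt the argument of Xu \cite{Xu94} to show that a curve $C\in|mH|$ contradicting the theorem must have $m<d$. In this range there is an additional tool: the deformation relation can be iterated (Corollary \ref{cor:iterate}). In Section \ref{sec:lct} we use it to produce a second curve in $|mH|$ whose intersection with $C$ is too large. Theorem \ref{thm:general} is deduced in Section \ref{sec:proof}. Section \ref{sec:example}, which is independent of Sections \ref{sec:def}--\ref{sec:proof}, contains the proof of Theorem \ref{thm:example}.

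\begin{notation}\label{not}
The ground field is $\bC$. \emph{General} means outside a proper Zariski closed subset, and \emph{very general} means outside a countable union of such subsets.

We write $V_n$ for the space of forms of degree $n$ in $x_0,\ldots,x_3$. Setting $x_0=1$ and $(x_1,x_2,x_3)=(x,y,z)$, we also view $V_n$ as the space of polynomials of degree at most $n$ in $x,y,z$. In this way $V_m\subset V_n$ for $m\le n$. A variable used as a subscript denotes a partial derivative.

Let $p$ be a point of a smooth surface $S$ and let $\cO$ be the ring of holomorphic germs at $p$. Given local coordinates $X,Y$ centred at $p$ and a rational number $t\ge1$, put
$$
v\Big(\sum a_{ij}X^iY^j\Big):=\min\{i+jt\mid a_{ij}\ne0\},\qquad
\fa_r:=\{f\in\cO\mid v(f)\ge r\}.
$$
We call $v$ a \emph{weighted valuation of slope $t$} at $p$. By a theorem of Varchenko (see \cite[Theorem 6.40]{KSC}), an effective $\bQ$-divisor $D$ through $p$ satisfies
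\begin{equation}\label{eq:Varchenko}
\lct_p(S,D)=\inf_v\frac{1+t}{v(D)},
\end{equation}
where $v$ runs over all weighted valuations at $p$.
\end{notation}

\section{A deformation lemma}\label{sec:def}

We first recall a standard estimate for local intersection numbers.

\begin{lemma}\label{lem:bezout}
Let $v$ be a weighted valuation of slope $t$ and let $f,g\in\cO$ have no common factor. Then
$$
\dim\cO/(f,g)\ge\frac{v(f)\,v(g)}{t}.
$$
\end{lemma}

\begin{proof}
Write $t=b/a$ with $a,b$ positive integers. The map $(X,Y)=(u_1^a,u_2^b)$ has degree $ab$, and the pull-backs of $f$ and $g$ have multiplicities $a\,v(f)$ and $a\,v(g)$. Hence $ab\dim\cO/(f,g)\ge a^2v(f)v(g)$.
\end{proof}

The following setting is used until the end of Section \ref{sec:lct}. Let $S=(F=0)\subset\bP^3$ be a smooth surface of degree $d\ge4$, and let $Q\in V_m$ cut out an integral curve $C\subset S$. Let $v$ be a weighted valuation of slope $t$ at a point $p\in C$, defined by coordinates $X,Y$.

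Choose homogeneous coordinates such that $p=[1:0:0:0]$, $F_z(p)\ne0$ and $Q_z$ is not the zero polynomial. The projection $(x,y,z)\mapsto(x,y)$ is then \'etale on $S$ at $p$. After a linear change of $x,y$, we may assume that $X-x$ and $Y-y$ vanish to order at least $2$ at $p$. In particular $v(x)=1$. If $t<2$, then $v$ is also the weighted valuation defined by the coordinates $x,y$.

Let $c\in\cO$ be the germ of $Q|_S$ and set
$$
w:=v(c),\qquad \fb:=\fa_w+(c_X,c_Y),\qquad \theta:=\frac{Q_z}{F_z}\Big|_S\in\cO .
$$
The ideal $(c_X,c_Y)$ does not depend on the local coordinates. Since $v(c_X)\ge w-1$ and $v(c_Y)\ge w-t$, the space $\fb/\fa_w$ is spanned by $c_X$ and by the $X^ic_Y$ with $0\le i<t$. Therefore
\begin{equation}\label{eq:b}
\fb\subset\fa_{w-t}\qquad\text{and}\qquad\dim\fb/\fa_w\le\lceil t\rceil+1 .
\end{equation}
In inclusions between subspaces of $\cO$, the symbol $V_n$ stands for the image of $V_n$ in $\cO$.

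\begin{lemma}\label{lem:def}
Assume that $F\in V_d$ is very general. Then, for all $Q$, $p$ and $v$ as above,
$$
\theta\cdot V_d\subset V_m+\fb .
$$
\end{lemma}

\begin{proof}
We first show that the data deform with $F$. Changing $X,Y$ by germs of order greater than $t$ does not change $v$. So we may take $X,Y$ to be polynomials on an affine chart containing $p$.

Fix $m$, $t$, $w$, an integer $N$ and one of the four standard charts of a fixed coordinate system. Consider the tuples $(F,Q,p,X,Y)$ such that:
\begin{itemize}
\item $F\in V_d$, $Q\in V_m$, $p$ is a point of the chart, and $X,Y$ are polynomials of degree at most $N$ on the chart;
\item $F,X,Y$ are local coordinates of $\bP^3$ centred at $p$;
\item the expansion of $Q$ in these coordinates has no term $X^iY^j$ with $i+jt<w$.
\end{itemize}
These tuples form a quasi-projective set. Write it as a finite union of smooth locally closed subsets. By generic smoothness, there is a dense open subset of $V_d$ over which each of them is smooth (possibly empty). There are countably many choices of the fixed data, and we take $F$ in the intersection of the resulting open sets.

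Let $G\in V_d$. By smoothness, our tuple extends to a holomorphic family of tuples $(F+\varepsilon G,Q_\varepsilon,p_\varepsilon,X_\varepsilon,Y_\varepsilon)$ for small $\varepsilon$. The third condition does not depend on the chart used to dehomogenize the forms. So near $p$ we can write
$$
Q_\varepsilon=A_\varepsilon\cdot(F+\varepsilon G)+c_\varepsilon(X_\varepsilon,Y_\varepsilon).
$$
Here $A_\varepsilon$ and $c_\varepsilon$ depend holomorphically on $\varepsilon$, we have $c_0=c$, and the series $c_\varepsilon(X,Y)$ involves only monomials with $i+jt\ge w$.

Differentiate this identity at $\varepsilon=0$, once with respect to $\varepsilon$ and once with respect to $z$, and restrict to $S$. We get
\begin{align*}
\dot Q&=A_0G+\dot c(X,Y)+c_X\dot X+c_Y\dot Y,\\
Q_z&=A_0F_z+c_XX_z+c_YY_z .
\end{align*}
The second equation gives $A_0\equiv\theta \bmod\fb$. Since $\dot c(X,Y)\in\fa_w$, the first one gives $\theta G\equiv\dot Q\bmod\fb$, with $\dot Q\in V_m$.
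\end{proof}

\begin{corollary}\label{cor:iterate}
Assume that $F$ is very general and that $m<d$. Then
\begin{enumerate}[(i)]
\item $\theta^k\cdot V_d\subset V_m+\fb$ for all $k\ge1$;
\item if $\theta$ is a unit, then $\cO=V_m+\fb$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Since $V_m\subset V_d$ and $\fb$ is an ideal, Lemma \ref{lem:def} shows that $V_m+\fb$ is stable under multiplication by $\theta$. It also contains $\theta V_d$.

(ii) We have $\theta V_{m+1}\subset V_m+\fb$. Multiplying by $V_{n-m}$ gives $\theta V_{n+1}\subset V_n+\fb$ for all $n\ge m$. Hence $\theta^kV_{m+k}\subset V_m+\fb$ for all $k$. As $\fb$ has finite colength, $\cO=V_{m+k}+\fb$ for large $k$. For such $k$ we obtain $\cO=\theta^k\cO\subset V_m+\fb$.
\end{proof}

\section{A bound on the degree}\label{sec:degree}

The forms $\sigma_{ij}$ in the next proof are those used in \cite{Xu94} (cf.\ \cite{CR19}). We keep track of their weighted order at $p$.

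\begin{proposition}\label{prop:Xu}
Assume that $F$ is very general and that $m\ge2$. Then at least one of the following inequalities holds:
\begin{align}
\label{eq:Xu1} \frac{w(w-t+1)}{t}&\le dm(m+1),\\
\label{eq:Xu2} \frac{w(w-t)}{t}&\le dm\Big(m+\frac12\Big).
\end{align}
\end{proposition}

\begin{proof}
The curve $C$ is a complete intersection of surfaces of degrees $d,m\ge2$, so it lies in no plane. Put $M:=\mult_pC$. Intersecting $C$ with the tangent plane section at $p$ gives $2M\le dm$.

By Lemma \ref{lem:def}, there is a linear map $\delta\colon V_d\to V_m$ such that $\delta(G)\equiv\theta G\bmod\fb$ for all $G\in V_d$. For $P\in V_{d-1}$ and $0\le i,j\le3$, define
$$
\sigma_{ij}(P):=x_i\,\delta(x_jP)-x_j\,\delta(x_iP)\in V_{m+1}.
$$
Its germ at $p$ lies in $x_i\fb+x_j\fb$. By \eqref{eq:b}, it has valuation at least $w-t$, and at least $w-t+1$ if $i,j\ge1$.

\smallskip
\noindent\textbf{Case 1)} Some $\sigma_{ij}(P)$ with $i,j\ge1$ does not vanish identically on $C$. Its intersection number with $C$ is $dm(m+1)$, so Lemma \ref{lem:bezout} gives \eqref{eq:Xu1}.

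\smallskip
\noindent\textbf{Case 2)} All the $\sigma_{ij}(P)$ with $i,j\ge1$ vanish on $C$, but some $\sigma_{0j}(P)$ does not. Fix such a $P$. We have
$$
x_i\,\sigma_{0j}(P)-x_j\,\sigma_{0i}(P)=x_0\,\sigma_{ij}(P).
$$
Hence there is a non-zero section $u$ of $\cO_C(m)$ over $C\setminus\{p\}$ such that $\sigma_{0j}(P)=x_ju$ for $j=1,2,3$.

Let $L=\sum_{j\ge1}\lambda_jx_j$ be a general linear form vanishing at $p$, and put $\sigma:=\sum_{j\ge1}\lambda_j\sigma_{0j}(P)$. On $C\setminus\{p\}$ we have $\sigma=Lu$, so $\sigma$ has at least $dm-M$ zeros there, counted with multiplicity. By Lemma \ref{lem:bezout},
$$
\frac{w(w-t)}{t}+dm-M\le dm(m+1).
$$
Since $2M\le dm$, this gives \eqref{eq:Xu2}.

\smallskip
\noindent\textbf{Case 3)} All the $\sigma_{ij}(P)$ vanish on $C$. Then the rational section $\delta(G)/G$ of $\cO_C(m-d)$ is the same for all monomials $G$ of degree $d$. Taking $G=x_i^d$ shows that it is regular. Since $C$ is a complete intersection, this section is the restriction of a form $U$ of degree $m-d$, with $U=0$ if $m<d$. Taking $G=x_0^d$ and using $c\in\fb$, we get $\theta-U\in\fb$.

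Replacing $Q$ by $Q-UF$ leaves $c$ unchanged and replaces $\theta$ by $\theta-U$. So, for the rest of this proof, we may assume that $\theta\in\fb$. In the local coordinates $x,y$ on $S$ we have
$$
Q_x=c_x+\theta F_x,\qquad Q_y=c_y+\theta F_y,\qquad Q_z=\theta F_z .
$$
Thus these three elements of $V_{m-1}$ have germs in $\fb$. They do not all vanish on $C$, because $C$ is reduced. Lemma \ref{lem:bezout} now gives $w(w-t)/t\le dm(m-1)$, and \eqref{eq:Xu2} follows.
\end{proof}

\begin{corollary}\label{cor:degree}
Assume that $F$ is very general and that $w>\frac{4m}{3}(1+t)$. If $d=5$, then $m\le2$. If $d=6$, then $m\le5$.
\end{corollary}

\begin{proof}
We may assume that $m\ge2$. Put $s:=4m/3$. We have
\begin{align*}
\frac{w(w-t+1)}{t}&>s\Big(\frac{s+1}{t}+2s+(s-1)t\Big)\\
&\ge2s^2+2s\sqrt{s^2-1}>4s^2-2 .
\end{align*}
Since $\sqrt{s(s-1)}\ge s-2/3$, we also have
\begin{align*}
\frac{w(w-t)}{t}&>s\Big(\frac st+2s-1+(s-1)t\Big)\\
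&\ge s\Big(2s-1+2\sqrt{s(s-1)}\Big)\ge4s^2-\frac{7s}{3}.
\end{align*}
By Proposition \ref{prop:Xu}, it follows that
\begin{equation}\label{eq:degree}
(64-9d)m^2<9dm+18\qquad\text{or}\qquad(64-9d)m<28+\frac{9d}{2}.
\end{equation}
Both inequalities fail if $d=5$ and $m\ge3$, and also if $d=6$ and $m\ge6$.
\end{proof}

\section{Lct of curves of low degree}\label{sec:lct}

We begin with sections by quadrics.

\begin{lemma}\label{lem:quadric}
Assume that $F$ is very general and that $m=2$. Then $w\le\frac83(1+t)$.
\end{lemma}

\begin{proof}
Suppose that $w>\frac83(1+t)$. Since $w\le t\cdot\mult_pC$, we have $\mult_pC\ge3$.

The quadric $Q$ is irreducible, because $C$ is integral. If it were singular at $p$, it would be an irreducible quadratic form in $x,y,z$. It would then be non-zero on the tangent plane of $S$ at $p$, which would give $\mult_pC=2$. So the quadric is smooth at $p$, and it is tangent to $S$ there. Hence $\theta$ is a unit.

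By Corollary \ref{cor:iterate}(ii) and \eqref{eq:b},
$$
\dim\cO/\fa_w\le\dim V_2+\lceil t\rceil+1=\lceil t\rceil+11 .
$$
On the other hand, the monomials
$$
X^i\ \ (0\le i\le\lceil t\rceil+3),\qquad X^iY\ \ (0\le i\le4),\qquad X^iY^2\ \ (0\le i\le3)
$$
all have valuation at most $\frac83(1+t)$. There are $\lceil t\rceil+13$ of them, a contradiction.
\end{proof}

\begin{proposition}\label{prop:lct}
Let $S\subset\bP^3$ be a very general surface of degree $d\in\{5,6\}$ and let $C\in|mH|$ be an integral curve. Then
$$
\lct(S,C)\ge\frac{3}{4m}.
$$
\end{proposition}

\begin{proof}
For $m=1$ this follows from \eqref{eq:alpha1}. Suppose that the inequality fails for some $C$ with $m\ge2$. By \eqref{eq:Varchenko}, we are in the setting of Section \ref{sec:def} with
$$
w>w_0:=\frac{4m}{3}(1+t).
$$
Corollary \ref{cor:degree} and Lemma \ref{lem:quadric} leave only the cases $d=6$, $m\in\{3,4,5\}$. Set
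$$
\beta:=\frac{9t}{2(1+t)},\qquad e:=v(\theta).
$$
We will use the bounds $\beta\le9t/4$ and $\beta\le2+t/2$. The second one is equivalent to $(t-2)^2\ge0$.

\begin{claim}\label{claim:gap}
No $\sigma\in V_m$ satisfies $m\beta\le v(\sigma)\le w_0$. Moreover, $e<(m-1)\beta$.
\end{claim}

\begin{proof}[Proof of Claim]
Let $\sigma\in V_n$, with $n\ge1$, be a form which does not vanish identically on $C$. Lemma \ref{lem:bezout} gives
$$
v(\sigma)\le\frac{6mnt}{w}<\frac{6mnt}{w_0}=n\beta .
$$
A form which vanishes on $C$ has valuation at least $w>w_0$. This proves the first assertion.

The form $Q_z\in V_{m-1}$ is non-zero and its degree is smaller than both $m$ and $d$. So it does not vanish on $C$. Since $e=v(Q_z)$, the second assertion follows.
\end{proof}

We now construct a form $\sigma$ contradicting Claim \ref{claim:gap}.

\smallskip
\noindent\textbf{Case 1)} Assume that $m=5$, or that $m=4$ and $t\ge3/2$, or that $m=3$ and $t\ge2$. In each of these cases
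$$
\frac{(1+t)^2}{t}\ge\frac{27m}{8m-6},
$$
which is equivalent to
\begin{equation}\label{eq:length}
w_0-t\ge m\beta+1 .
\end{equation}
It is enough to find $g\in V_m+\fb$ with $m\beta\le v(g)\le w_0-t$. Indeed, every element of $\fb$ has valuation greater than $w_0-t$ by \eqref{eq:b}. So a form $\sigma\in V_m$ with $\sigma\equiv g\bmod\fb$ has $v(\sigma)=v(g)$.

If $e=0$, then $g=x^{\lceil m\beta\rceil}$ works, by Corollary \ref{cor:iterate}(ii).

Assume that $e>0$, and let $k$ be the largest integer with $ke\le w_0-t$. We have $k\ge1$ by Claim \ref{claim:gap}, and therefore $2ke>w_0-t$. Put
$$
r:=m\beta-ke<m\beta-\frac{w_0-t}{2}.
$$
By Corollary \ref{cor:iterate}(i), we can take $g=\theta^kG$ for any $G\in V_6$ with
$$
r\le v(G)\le w_0-t-ke .
$$
If $r\le0$, take $G=1$. If $r>0$, then by \eqref{eq:length} it suffices to have $r\le v(G)\le r+1$.

If $t\ge2$, the bound $\beta\le2+t/2$ gives
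$$
r<\frac{4m}{3}-\frac{(m-3)t}{6}\le m+1\le6,
$$
and we take $G=x^{\lceil r\rceil}$. If $t<2$, then $r<m\beta/2\le45t/8<6t$. The valuations of
$$
1,\ x,\ \ldots,\ x^6,\ x^5y,\ \ldots,\ xy^5,\ y^6
$$
go from $0$ to $6t$ in steps of size at most $1$. So one of these monomials can be taken as $G$.

\smallskip
\noindent\textbf{Case 2)} Assume that $m=3$ and $t<2$, or that $m=4$ and $t<3/2$. Now $v$ is defined by the coordinates $x,y$, and $\dim\fb/\fa_w\le3$ by \eqref{eq:b}. Since $\beta\le\frac98(1+t)$, we have
\begin{equation}\label{eq:length2}
w_0-m\beta\ge\frac{5m(1+t)}{24}>1
\end{equation}
and
\begin{equation}\label{eq:3t}
w_0-(m-1)\beta\ge4(1+t)-2\beta\ge3t .
\end{equation}
The last step uses $\beta\le2+t/2$.

If $e=0$, put $k:=0$. If $e>0$, let $k$ be the largest integer with $ke\le w_0-3t$. In both cases put $r:=m\beta-ke$. Then $w_0-ke\ge\max\{r+1,3t\}$.

When $e>0$, Claim \ref{claim:gap} and \eqref{eq:3t} give $k\ge1$. Hence $2ke>w_0-3t$, and so $r<m\beta-(w_0-3t)/2$. Explicitly, this gives
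\begin{equation}\label{eq:r}
\begin{aligned}
r&<3\beta-2-\frac t2\le4+t<6 &&\text{if } m=3,\\
r&<5+t-\frac{(2-t)(23-13t)}{6(1+t)}<5+t\quad &&\text{if } m=4 .
\end{aligned}
\end{equation}

Let $J:=\{1,2,3,4\}$ if $e>0$ and $r>6$ (which forces $m=4$), and let $J:=\{0,1,2,3\}$ otherwise. For $j\in J$, define
$$
G_j:=x^{i_j}y^j,\qquad i_j:=\max\{0,\lceil r-jt\rceil\}.
$$
If $i_j>0$, then $r\le v(G_j)<r+1$. If $i_j=0$, then $r\le jt=v(G_j)$. In the latter case $j\le3$, because $4\in J$ implies $r>6>4t$. Thus
\begin{equation}\label{eq:window}
m\beta\le v(\theta^kG_j)\le w_0\qquad\text{for all } j\in J .
\end{equation}
If $e>0$, then \eqref{eq:r} and the choice of $J$ give
$$
\deg G_j=\max\{j,\lceil r-j(t-1)\rceil\}\le6 .
$$
So the four germs $\theta^kG_j$ belong to $V_m+\fb$. This follows from Corollary \ref{cor:iterate}(i) if $e>0$, and from Corollary \ref{cor:iterate}(ii) if $e=0$.

Since $\dim\fb/\fa_w\le3$, there are a non-zero linear combination $G$ of the $G_j$ and a form $\sigma\in V_m$ with $\sigma\equiv\theta^kG\bmod\fa_w$. The $G_j$ are distinct monomials in $x,y$, so $v(G)=v(G_j)$ for some $j\in J$. By \eqref{eq:window} and $w_0<w$, we get $m\beta\le v(\sigma)\le w_0$. This contradicts Claim \ref{claim:gap}.
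\end{proof}

\section{Proof of Theorem \ref{thm:general}}\label{sec:proof}

The next lemma lets us pass from very general to general surfaces.

\begin{lemma}\label{lem:bounded}
For $d\in\{5,6,7\}$ there is a constant $N_d$ with the following property. If $S\subset\bP^3$ is a smooth surface of degree $d$ with $\alpha(S,H)<3/4$, then $S$ contains an integral curve $C$ such that
\begin{equation}\label{eq:bad}
\deg C\le N_d\qquad\text{and}\qquad\lct(S,C)<\frac{3d}{4\deg C}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:Varchenko}, there are an effective $\bQ$-divisor $D\sim_\bQ H$ and a weighted valuation $v$ of slope $t$ at some point $p$ such that $v(D)>\frac43(1+t)$. Since $\deg D=d$, some component $C$ of $D$ satisfies
$$
w:=v(C)>s(1+t),\qquad\text{where } s:=\frac{4m}{3},\quad m:=\frac{\deg C}{d}\in\bQ .
$$
This gives the second inequality in \eqref{eq:bad}.

To bound $m$ we may assume that $s>1$. Then $C$ is singular at $p$. Let $\mu$ be its Milnor number there. Lemma \ref{lem:bezout}, applied to the two partial derivatives of a local equation of $C$, gives
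$$
\mu\ge\frac{(w-1)(w-t)}{t}>\frac{s(s-1)(1+t)^2}{t}\ge4s(s-1).
$$
By Milnor's formula, adjunction and the Hodge index theorem,
$$
\mu\le2p_a(C)=C^2+K_S\cdot C+2\le dm^2+d(d-4)m+2 .
$$
Since $4s^2=\frac{64}{9}m^2$ and $d<\frac{64}{9}$, these inequalities bound $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $d\in\{5,6\}$. Let $\Sigma\subset V_d$ be the set of equations of smooth surfaces containing an integral curve $C$ which satisfies \eqref{eq:bad}. Integral curves of degree at most $N_d$ in $\bP^3$ form a bounded family, and the log canonical threshold is a constructible function in families. Hence $\Sigma$ is constructible.

By the Noether--Lefschetz theorem, every curve on a very general surface of degree $d$ lies in some $|mH|$. So Proposition \ref{prop:lct} shows that a very general $F\in V_d$ is not in $\Sigma$. Being constructible, $\Sigma$ is therefore contained in a proper closed subset of $V_d$. By Lemma \ref{lem:bounded} and \eqref{eq:alpha1}, a general $S$ satisfies
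$$
\frac34\le\alpha(S,H)\le\alpha_1(S,H)\le\frac34 . \qedhere
$$
\end{proof}

\begin{remark}\label{rmk:septic}
For $d=7$, the inequalities \eqref{eq:degree} give $m\le63$. So a very general septic satisfies $\alpha(S,H)=\min_{m\le63}\alpha_m(S,H)$. The method of Section \ref{sec:lct} requires $m<d$, so it does not decide whether this minimum equals $3/4$.
\end{remark}

\section{Surfaces containing tangent conics}\label{sec:example}

In this section we set
$$
Q:=x_0x_3-x_1^2-x_2^2,\qquad B:=x_2^d+x_3^d,\qquad F:=QG+B,
$$
where $d\ge5$ and $G\in V_{d-2}$ is general. The surface $(B=0)$ is the union of $d$ planes $\Pi_1,\ldots,\Pi_d$ through the line $(x_2=x_3=0)$. This line meets the quadric $(Q=0)$ only at $p=[1:0:0:0]$, and each $\Pi_i$ cuts the quadric in a smooth conic $C_i$. So $Q$ cuts out on $S=(F=0)$ the divisor $C_1+\cdots+C_d\in|2H|$, whose components are all tangent at $p$.

\begin{lemma}\label{lem:sections}
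The surface $S$ is smooth, and every singular point of a plane section of $S$ is of type $A_1$, $A_2$ or $A_3$.
\end{lemma}

\begin{proof}
We consider separately three kinds of points $o\in S$.

\smallskip
\noindent\textbf{Case 1)} $Q(o)\ne0$. In an affine chart around $o$, the surface has equation $G+B/Q=0$. Since $d-2\ge3$, the $3$-jet of this function at $o$ takes every value as $G$ varies.

A singularity of $S$ at $o$ imposes $4$ conditions on $G$, while $o$ depends on $3$ parameters. For a plane $\Pi\ni o$, the inequality $\mult_o(S\cap\Pi)\ge3$ imposes $6$ conditions, while $(o,\Pi)$ depends on $5$ parameters. So neither occurs for general $G$.

Now fix a flag $o\in\ell\subset\Pi$, which depends on $6$ parameters. Choose affine coordinates $u_1,u_2$ on $\Pi$ centred at $o$, with $\ell=(u_2=0)$, and give them the weights $1,2$. Suppose that $S\cap\Pi$ has a double point at $o$, with tangent line $\ell$, which is neither a node nor an ordinary cusp. Then
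$$
(G+B/Q)|_\Pi=a_0u_2^2+a_1u_1^2u_2+a_2u_1^4+(\text{terms of weight}\ge5).
$$
This means that the coefficients of $1,u_1,u_2,u_1^2,u_1u_2,u_1^3$ vanish, which defines an affine subspace of codimension $6$ in $V_{d-2}$. The singularity is of type $A_3$ unless $a_1^2=4a_0a_2$. This equation is not identically satisfied on the subspace, since we can have $a_0=0$ and $a_1=1$. A double point worse than $A_3$ therefore imposes $7$ conditions, and it does not occur for general $G$.

\smallskip
\noindent\textbf{Case 2)} $o\in C_i\setminus\{p\}$. The differentials $dQ$ and $dB$ are linearly independent at $o$, and $dF=G\,dQ+dB$ there. So $S$ is smooth at $o$. Its tangent plane $\Pi$ contains the tangent line $\ell$ of $C_i$ at $o$ and is not tangent to the quadric at $o$. Only the section by $\Pi$ is singular at $o$.

If $\Pi=\Pi_i$, this section is the union of $C_i$ and a general plane curve of degree $d-2$. It has only nodes.

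The remaining pairs $(o,\Pi)$ lie in a $2$-dimensional family which does not depend on $G$. Fix one of them. The curve defined by $q:=Q|_\Pi$ is smooth at $o$ and meets $\ell=\Pi\cap\Pi_i$ there with multiplicity $2$. Complete $q$ to local coordinates $(q,u)$ on $\Pi$. Since $B|_\Pi$ is a local equation of $\ell$, the expansion of
$$
F|_\Pi=B|_\Pi+q\cdot G|_\Pi
$$
has no term $u$, and its coefficient of $u^2$ is a non-zero constant independent of $G$. As $G$ varies, the coefficients of $q,qu,q^2,qu^2,q^2u,q^3$ take arbitrary values.

For the section to be singular at $o$, the coefficient of $q$ must vanish. For the quadratic part to be degenerate, the coefficient of $q^2$ must take a value determined by that of $qu$. In that case $q$ does not vanish on the kernel of the quadratic part. So the vanishing of the cubic part on this kernel determines the coefficient of $q^3$ in terms of the others. A singularity worse than $A_2$ thus imposes $3$ conditions, and it does not occur for general $G$.

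\smallskip
\noindent\textbf{Case 3)} $o=p$. Since $G(p)\ne0$, the surface is smooth at $p$ with tangent plane $(z=0)$. The tangent section is given by $(x^2+y^2)\,G(1,x,y,0)=y^d$, which has a node at $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Curve singularities of types $A_1$, $A_2$, $A_3$ have log canonical thresholds $1$, $5/6$, $3/4$. So $\alpha_1(S,H)=3/4$ by Lemma \ref{lem:sections} and \eqref{eq:alpha1}.

The functions $x,y$ are local coordinates on $S$ at $p$, and $z|_S$ vanishes to order at least $2$ there. Let $v$ be the weighted valuation with $v(x)=1$ and $v(y)=2$. On $S$ we have $Q=-(y^d+z^d)/G$, so $v(Q)\ge2d$. By \eqref{eq:Varchenko},
$$
\alpha_2(S,H)\le2\lct_p(S,C_1+\cdots+C_d)\le2\cdot\frac{3}{2d}=\frac3d . \qedhere
$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
For $d\le4$, equality \eqref{eq:Tian} holds for all smooth surfaces by the results of \cite{Cheltsov08,ACS} recalled in the Introduction. Part (i) then follows from Theorem \ref{thm:example}. Part (ii) follows from Theorem \ref{thm:general} and \cite[Theorem 1.3]{ACS}.
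\end{proof}

\begin{remark}
Every smooth surface of degree $d\ge2$ has $\alpha(S,H)\ge2/d$ (see \cite[Section 3]{ACS}). By \eqref{eq:alpha1} and Theorem \ref{thm:example}, for $d\ge5$ the supremum of $\alpha_1(S,H)/\alpha(S,H)$ over smooth surfaces of degree $d$ lies between $d/4$ and $3d/8$.
\end{remark}

\end{document}
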